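\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Instability of outflow boundary layers]
{Multi-dimensional instability of noncharacteristic outflow boundary
layers in gas dynamics}
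\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that planar suction boundary layers of the compressible
Navier--Stokes equations can be unstable for ordinary gases, with no shear
in the flow and with arbitrary viscosity and heat conduction. The layers
consist of a standing shock at a large distance from the wall. For air they
are spectrally and nonlinearly unstable, in every dimension $d\ge2$, once
the incoming Mach number reaches $2.87$. The same happens at high Mach
number for every ideal gas with $\gamma<2$ and for every isentropic
$\gamma$-law gas. The growing modes are transverse. More generally, for a
spectrally stable shock we decide the uniform Evans condition in the outflow
standing-shock limit, apart from marginal cases, in terms of an explicit
entire function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a viscous gas leaving a half-space through a porous wall. A
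boundary layer is a steady flow $\bar U(x_1)$ that joins the values imposed
at the wall to a constant state at infinity. Nguyen and Zumbrun \cite{NZ}
proved that a noncharacteristic layer of any amplitude is nonlinearly stable
if it satisfies a uniform Evans condition. This condition holds at small
amplitude \cite{GMWZ}. Whether it holds at large amplitude for the equations
of gas dynamics in several dimensions was left open in \cite{NZ}.

We prove that it does not, even for air with its physical transport
coefficients. We also determine when it holds in the limit in which the
layer approaches a complete shock profile.

\subsection{Equations and assumptions}
In dimension $d\ge2$ the equations are
\begin{equation}\label{NS}
\begin{aligned}
\rho_t+\div(\rho u)&=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\nabla p&=\div\Sigma,\\
(\rho E)_t+\div((\rho E+p)u)&=\div(\Sigma u+\kappa\nabla\vt),
\end{aligned}
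\end{equation}
with $\Sigma=\mu(\nabla u+\nabla u^T)+\eta(\div u)I$. We put
$\nu=2\mu+\eta$ and assume one of the following.

\medskip
(G1) \emph{Ideal gas.} $p=\rho\vt$, $E=c_v\vt+|u|^2/2$,
$c_v=1/(\gamma-1)$, $\gamma>1$, and $\mu,\nu,\kappa$ are smooth positive
functions of the temperature $\vt$. We set $\Gamma=\gamma-1$.

\medskip
(G2) \emph{Isentropic gas.} The last equation and the variable $\vt$ are
dropped, $p$ is a positive multiple of $\rho^\gamma$, $\gamma\ge1$, and
$\mu,\nu$ are positive constants. We set $\Gamma=0$.

\medskip
Write $x=x_1$. For each upstream Mach number $\Ma>1$ there is a standing
shock profile $\bar U(x)=(\bar\rho,\bar ue_1,\bar\vt)(x)$, $x\in\RR$, with
$\bar u>0$ decreasing \cite{Gi}. It converges to its endstates $U_\pm$
exponentially, with all derivatives. We choose units in which
$\rho_+=u_+=1$. Then $\bar\rho\bar u=1$, and $X:=u_-=\rho_+/\rho_->1$ is the
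compression ratio. Let $M<1$ be the downstream Mach number.

By \emph{the layer $\bar U_L$} we mean the restriction of $\bar U$ to the
half-space $\{x<L\}$. It solves \eqref{NS} with the no-slip suction
conditions
\begin{equation}\label{BC}
u=\bar u(L)e_1,\qquad \vt=\bar\vt(L)\qquad\text{at }x=L.
\end{equation}
After the reflection $x\mapsto L-x$, this is a noncharacteristic outflow
layer as in Example 1.1 of \cite{NZ}. By scaling, letting $L\to\infty$ is
the same as letting the transport coefficients tend to zero with the shock
at a fixed distance from the wall.

\subsection{The Evans condition and the reduced determinant}
Linearize about $\bar U$ and look for solutions
$e^{\lambda t+i\xi\cdot\tilde x}U(x)$, where $\tilde x=(x_2,\dots,x_d)$. We
write $U=(\varrho,Z)$, where $\varrho$ is the perturbation of density and
$Z$ that of velocity and temperature. The problem reads
\[
\lambda U=\cL_\xi U\quad(x<L),\qquad Z(L)=0.
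\]
By rotation we may take $\xi=(k,0,\dots,0)$. Put $\zeta=(\lambda,k)$. For
$\Re\lambda\ge0$ and real $k$, let $\cE(\zeta)$ be the space of solutions
of the differential equation that decay at $-\infty$. It is continuous in
$\zeta$, including at $\zeta=0$ (Lemma~\ref{split}). The Evans function is
the determinant of the map $U\mapsto Z(L)$ on $\cE(\zeta)$. The uniform
Evans condition of \cite{NZ} therefore takes the following form.

\medskip
(D) The Evans function has no zero with $\Re\lambda\ge0$, $k\in\RR$.

\medskip
\noindent Spectral stability of the shock without a wall means:

\medskip
(S) For $\Re\lambda\ge0$, $k\in\RR$, $\zeta\ne0$, no nonzero element of
$\cE(\zeta)$ decays at $+\infty$.

\medskip
We now define the function that governs the limit $L\to\infty$. In case
(G1), the profile equations linearized at $U_+$ are
\begin{equation}\label{saddle}
\nu a'=(1-\vt_+)a+\dot\vt,\qquad \kappa\dot\vt'=\vt_+a+c_v\dot\vt,
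\qquad \vt_+=\frac1{\gamma M^2},
\end{equation}
where $a$ and $\dot\vt$ are the perturbations of $u_1$ and $\vt$. This is a
saddle with positive off-diagonal entries. Hence $a\dot\vt<0$ on its stable
direction, and its unstable direction is $a=\omega\dot\vt/\vt_+$ for some
$\omega>0$. In case (G2) put $\omega=0$. Define the constants
\[
m=1-M^2,\quad \Theta=M^2(X-1),\quad q=\frac{2-\Gamma\Theta}{2m},\quad
\chi=\omega\Gamma M^2,\quad v_*=\frac{M^2}{m},
\]
and the following functions of $v=-k^2/\lambda^2$:
\begin{equation}\label{fgh}
\begin{aligned}
Y&=(X-1)\frac{v}{1+v},&\quad f&=2q-1-Y+2q\chi,\\
h&=Y+(X-1)\chi,& g&=2qM^2+Y-Xv+(2q-1-Xv)\chi .
\end{aligned}
\end{equation}
With $s_0=M^2\lambda/m$ and $s^2=(M^2\lambda^2+mk^2)/m^2$, the
\emph{reduced determinant} is
\begin{equation}\label{Delta}
\Delta(\lambda,k)=e^{s_0}\Big(\lambda f\cosh s
+\frac{\lambda^2g}{m}\,\frac{\sinh s}{s}\Big)+\lambda h\,e^{-\lambda}.
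\end{equation}
Its singularities are removable (Lemma~\ref{limit}). The functions $f$ and
$g$ are positive on $[0,v_*]$ (Lemma~\ref{signs}), and we define the
\emph{gain}
\begin{equation}\label{gain}
\cG=\max_{0\le v\le v_*}\max\Big\{\frac hf,\frac{\sigma h}{g}\Big\},
\qquad \sigma=\sqrt{M^2-mv}.
\end{equation}
The transport coefficients enter only through the number $\chi\ge0$.

\subsection{Main results}

\begin{theorem}[Spectral instability]\label{main}
Assume either {\rm(G1)} and
\begin{equation}\label{crit}
\frac{(\gamma+1)\Ma^2}{(\gamma-1)\Ma^2+2}>
\frac{\Ma^2(3\Ma^2-1)}{(\Ma^2-1)^2},
\end{equation}
or {\rm(G2)} with $\Ma$ larger than a constant depending only on $\gamma$.
Then there are a real $k_0\ne0$ and a $\lambda_0$ with $\Re\lambda_0>0$ such
that, for all large $L$, the layer $\bar U_L$ has an eigenvalue
$\lambda=(\lambda_0+o(1))/L$ at wave number $k=k_0/L$.

If {\rm(S)} holds for $k=0$, then for all large $L$ these same layers
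satisfy {\rm(D)} for $k=0$.
\end{theorem}

The left side of \eqref{crit} increases to $(\gamma+1)/(\gamma-1)$ as $\Ma$
increases, and the right side decreases to $3$. So \eqref{crit} holds at
high Mach number exactly when $\gamma<2$. It holds for $\Ma\ge2.87$ if
$\gamma=7/5$, and for $\Ma\ge4$ if $\gamma=5/3$. The instability statement
needs no hypothesis on the stability of the shock.

\begin{theorem}[Nonlinear instability]\label{nonlinear}
Let $d\ge2$ and $l\ge[(d-1)/2]+7$. Suppose that $\bar U_L$ has an eigenvalue
with positive real part, as in Theorem~\ref{main}. There are $\eps_0,C>0$
such that, for every small $\eps>0$, problem \eqref{NS}--\eqref{BC} has a
solution $\bar U_L+U$ on an interval $[0,T]$, $T\le C|\log\eps|$, with
\[
\|U(0)\|_{L^1\cap H^l}\le C\eps,\qquad \|U(T)\|_{L^2}\ge\eps_0 .
\]
\end{theorem}

Theorem~\ref{main} is an application of the first half of a general
criterion.

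\begin{theorem}[The outflow standing-shock limit]\label{criterion}
Assume {\rm(G1)} or {\rm(G2)}.

{\rm(i)} If $\Delta(\lambda_0,k_0)=0$ with $\Re\lambda_0>0$ and $k_0$ real,
then for all large $L$ the layer $\bar U_L$ has an eigenvalue
$(\lambda_0+o(1))/L$ at $k=k_0/L$. Such a zero exists, with $k_0\ne0$,
whenever $\cG>1$.

{\rm(ii)} If $\cG<1$, if the origin is the only zero of $\Delta$ in
$i\RR\times\RR$, and if {\rm(S)} holds, then $\bar U_L$ satisfies {\rm(D)}
for all large $L$.
\end{theorem}

For a shock satisfying (S), only marginal cases remain undecided. In them
$\Delta$ has no unstable zero, but either it has a neutral zero other than
the origin, or $\cG=1$.

\begin{corollary}\label{stable}
Assume {\rm(G1)} with $\gamma\ge7/5$ and $\Ma\le\sqrt5$. If {\rm(S)} holds,
then $\bar U_L$ satisfies {\rm(D)} for all large $L$.
\end{corollary}

\begin{remark}
Condition (S) has been checked numerically in \cite{HLZ} for monatomic and
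diatomic gases with physical constant coefficients and $\Ma>1.035$. Granted
this, the layers in air lose stability at a Mach number between $2.23$ and
$2.87$, although the shock alone remains stable. For $k=0$, Humpherys
\cite{H} has proved spectral stability of sufficiently strong shocks for a
range of constant coefficients that includes air. For those shocks
Theorem~\ref{main} gives, with no appeal to numerics, layers that are Evans
stable in one dimension and unstable in two.
\end{remark}

\subsection{Discussion and open problems}
Small-amplitude layers are stable in several dimensions by
\cite{KK,GMWZ,NZ}; see \cite{N} for weaker structural hypotheses. At large
amplitude, analysis and numerics in \cite{CHNZ} indicate that all
compressive isentropic outflow layers are stable in one dimension for
$1\le\gamma\le3$. An extension of that study to several dimensions was
proposed in \cite{NZ}. Theorem~\ref{main} shows that its conclusion does not
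extend, for any $\gamma$.

The closest earlier results are those of Serre and Zumbrun \cite{SZ} and
Zumbrun \cite{Z}. The former found one-dimensional instability of ideal-gas
inflow layers in certain parameter ranges, by a parity argument. The latter
showed that weak stability of the shock is necessary in the standing-shock
limit, and gave necessary and sufficient conditions in the inflow case. The
outflow case was posed there as an open problem, and
Theorem~\ref{criterion} answers it for gas dynamics.

In the outflow case the gas between the shock and the wall is subsonic, so
signals cross this region in both directions. A rippled shock sheds
vorticity and entropy. These are carried to the wall, which turns them into
sound, and the sound returns to ripple the shock. The term
$\lambda he^{-\lambda}$ in \eqref{Delta} represents this loop. The mechanism
is the advective--acoustic cycle studied for accretion shocks by Foglizzo
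and Tagger \cite{FT} and Foglizzo \cite{F1,F2}, where the coupling is
produced by gravity instead of a wall. Comparing the sum of the advective
and acoustic efficiencies with $1$, as $\cG$ does, is their idea. We also
use the conjugation lemma of \cite{MZ}, the low-frequency calculation of
\cite{ZS}, the weighted estimates of \cite{NZ}, and the bootstrap argument
of \cite{GS}.

The main difficulty in (ii) is the range $1/L\ll|\zeta|\ll1$. There the
exponents in \eqref{Delta} no longer approximate the viscous ones well
enough, and glancing sound waves are reflected almost without loss. We treat
this range using only the signs of the real parts of the exact exponents.

Several questions remain. We do not estimate how large $L$ must be; note
that the wall data \eqref{BC} approach the downstream state exponentially as
$L$ grows. We do not prove (S). We also do not treat the shear layers of
\cite[Appendix A]{NZ}, or identify the flow that replaces an unstable layer.

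\section{Evans function: construction and low-frequency expansion}

\subsection{Construction}
When $\xi=(k,0,\dots,0)$, each velocity component beyond the second solves
the decoupled equation $\lambda\bar\rho y+y'=(\mu y')'-\mu k^2y$.
Multiplication by $\bar y$ shows that it contributes no zero of the Evans
function with $\Re\lambda\ge0$. So we take $d=2$ in spectral questions.
Then $Z=(a,w,\dot\vt)$ has $r=3$ components in case (G1), and $Z=(a,w)$ has
$r=2$ components in case (G2).

Let $\cU=(\rho,\rho u,\rho E)$, with perturbation $\dot\cU$. Let $\cF$ and
$\cF^2$ be the perturbations of the total fluxes, viscous terms included, in
the directions $x_1$ and $x_2$. The eigenvalue equation is
\begin{equation}\label{flux}
\cF'=-\lambda\dot\cU-ik\cF^2 .
\end{equation}
The first component of $\cF$ is $\bar u\varrho+\bar\rho a$, and together
with $Z$ it determines $\varrho$. The other components then determine $Z'$.
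Thus $W=(\cF,Z)\in\CC^{2r+1}$ solves a system
\[
W'=\bA(x,\zeta)W,
\]
where $\bA$ is polynomial in $\zeta$ and converges exponentially to limits
$\bA_\pm(\zeta)$. By the conjugation lemma \cite{MZ}, the solutions on
$x\ge0$ are, locally in $\zeta\in\CC^2$,
\begin{equation}\label{conj}
W(x)=T(x,\zeta)e^{x\bA_+(\zeta)}z,\qquad z\in\CC^{2r+1}.
\end{equation}
Here $T$ is invertible, analytic in $\zeta$, and tends exponentially to $I$
as $x\to+\infty$. The same holds on $x\le0$ with $\bA_-$.

At $\zeta=0$ we have $\cF'=0$, and on $\{\cF=0\}$ the system is the
linearized profile equation. At the endstates this consists of $\mu w'=w$
and, in case (G1), of
\[
\nu a'=(1-\vt_\pm/u_\pm^2)a+\dot\vt/u_\pm,\qquad
\kappa\dot\vt'=(\vt_\pm/u_\pm)a+c_v\dot\vt .
\]
This pair has real eigenvalues, at least one of them positive. Its
determinant has the sign of $1-M_\pm^{-2}$, where $M_-=\Ma$ and $M_+=M$. In
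case (G2) the pair is replaced by $\nu a'=(1-M_\pm^{-2})a$.

Hence $\bA_-(0)$ has $r$ positive eigenvalues, while $\bA_+(0)$ has $r-1$
positive eigenvalues and a negative one. Both have a semisimple eigenvalue
$0$ of multiplicity $r+1$. For small $\zeta$ we denote the corresponding
invariant subspaces of $\bA_+(\zeta)$ by $E^u$, $E^s$ and $E^c$.

The flux $\cF$ is a coordinate on $E^c$. At $\zeta=0$ the elements of $E^c$
are constant perturbations, which produce no viscous flux. If $F^1,F^2$ are
the Euler fluxes, \eqref{flux} therefore gives
\begin{equation}\label{slow}
\bA_+|_{E^c}=-\big(\lambda+ik\,dF^2(U_+)\big)\,dF^1(U_+)^{-1}+O(|\zeta|^2),
\end{equation}
and likewise at $U_-$.

\begin{lemma}\label{split}
For $\Re\lambda\ge0$, $k\in\RR$, $\zeta\ne0$, the matrices $\bA_\pm(\zeta)$
have no imaginary eigenvalue, and each has exactly $r$ eigenvalues with
positive real part. The space $\cE(\zeta)$ has dimension $r$ and extends
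analytically to a complex neighborhood of $\zeta=0$.
\end{lemma}

\begin{proof}
An imaginary eigenvalue gives a plane wave about a constant state, with real
wave vector and $\Re\lambda\ge0$. The wave vector is nonzero because
$\zeta\ne0$. The energy identity gives $Z=0$, and then the momentum equation
gives $\varrho=0$, a contradiction.

The count is therefore constant on this connected set of frequencies. For
$k=0$ and small $\lambda>0$ it follows from \eqref{slow}, since no
characteristic speed is negative at $U_-$ and exactly one is negative at
$U_+$. In particular, near $\zeta=0$ the unstable eigenvalues of $\bA_-$ are
the $r$ that stay away from zero. This gives the last assertion.
\end{proof}

\subsection{High-frequency bounds}
Fix $\theta_0>0$ so that the derivatives of $\bar U$ are
$O(e^{-\theta_0|x|})$.

\begin{lemma}\label{energy}
There is a constant $C_*$ with the following property. Let $\alpha>0$ be a
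weight such that $\beta=-\alpha'/\alpha$ is bounded and
$\beta\ge C_*e^{-\theta_0|x|}$. Let $\|\cdot\|$ be the norm of
$L^2((-\infty,L),\alpha\,dx)$. Suppose that $(\lambda-\cL_\xi)U=F$,
$\Re\lambda\ge0$, $Z(L)=0$, and that $U,U',Z''$ have finite norm. Then
\begin{gather}
\Re\lambda\,\|U\|^2+\|\beta^{1/2}\varrho\|^2+\|Z'\|^2+|\xi|^2\|Z\|^2
\le C\big(\|Z\|^2+\|F\|\|U\|\big),\label{en1}\\
(|\lambda|+|\xi|^2)\|Z\|^2\le C\big(\|U\|^2+\|F\|^2\big),\label{en2}
\end{gather}
where $C$ depends on $\sup\beta$ but not on $L$.
\end{lemma}

\begin{proof}
Write the equations as $\rho_t+\dots$, $\rho u_t+\dots$,
$c_v\rho\vt_t+\dots$, and multiply them by $p_\rho/\rho$, $1$ and $1/\vt$.
The Euler part becomes symmetric. The remaining lower-order terms in the
linearization have coefficients $O(e^{-\theta_0|x|})$. They contain no
derivative of $\varrho$, and they contain derivatives of $Z$ only in the
equations for $Z$.

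Take the real part of the inner product with $\alpha U$. Up to lower-order
terms, the viscous operator is
$\nu\nabla\div-\mu\operatorname{curl}^*\operatorname{curl}$. Together with
heat conduction it yields $c(\|Z'\|^2+|\xi|^2\|Z\|^2)-C\|Z\|^2$. Since
$\bar u\ge1$, the transport of $\varrho$ yields
$c\|\beta^{1/2}\varrho\|^2$ and a nonnegative boundary term. The other terms
containing $\varrho$, apart from the forcing, are bounded by
\[
C\int\alpha\big(e^{-\theta_0|x|}|\varrho|^2+\beta|\varrho||Z|\big).
\]
For large $C_*$, Young's inequality gives \eqref{en1}.

For \eqref{en2}, pair only the equations for $Z$ with $\alpha Z$. Integrate
the second-order terms and the pressure gradient by parts, take absolute
values, and use \eqref{en1}.
\end{proof}

\begin{lemma}\label{high}
There is an $R$, independent of $L$, such that the Evans function has no
zero with $\Re\lambda\ge0$, $k\in\RR$ and $|\zeta|\ge R$.
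\end{lemma}

\begin{proof}
Take $\alpha=e^{-2Kx}$ with $2K\ge C_*$. For an eigenfunction of finite
weighted norm, \eqref{en1} gives $\|U\|\le C\|Z\|$, and \eqref{en2} then
bounds $|\zeta|$. It remains to show that the norm is finite when $|\zeta|$
is large. For this it is enough that $\bA_-(\zeta)$ have no eigenvalue
$\varkappa$ in the strip $0\le\Re\varkappa\le K$.

The preceding computation applies pointwise to a solution
$e^{\varkappa x}U_0$ of the constant-coefficient system, with
$\beta=2\Re\varkappa\ge0$, because all weighted quadratic expressions are
then constant in $x$. It shows that the line $\Re\varkappa=K$ contains no
eigenvalue when $|\zeta|\ge R$, and that the whole strip contains none when
$\Re\lambda$ is large. By Lemma~\ref{split}, the line $\Re\varkappa=0$
contains none. The claim follows because
$\{\Re\lambda\ge0,\ |\zeta|\ge R\}$ is connected.
\end{proof}

\subsection{Low-frequency expansion}
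Square brackets denote the jump from $U_-$ to $U_+$.

\begin{proposition}\label{low}
There are $\delta_0,\theta>0$ such that, for large $L$, the zeros of the
Evans function in the complex ball $|\zeta|<\delta_0$ are those of an
analytic function
\begin{equation}\label{DL}
D_L(\zeta)=b(\zeta)\,e^{L\bA_+(\zeta)}z^*(\zeta)+O(e^{-\theta L}).
\end{equation}
The covector $b$ and the vector $z^*\in E^c$ are analytic and independent of
$L$. We have $b(0)W=a-\omega\dot\vt/\vt_+$, and the $\cF$-component of $z^*$
is
\begin{equation}\label{RH}
\frac{\lambda[\cU]+ik[F^2]}{[\rho]}+O(|\zeta|^2).
\end{equation}
Moreover $D_L(0)\ne0$, and $\arg D_L(0)\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
In \eqref{conj}, split $z=z_u+z_s+z_c$. The space $\cE(0)$ consists of the
solutions with $\cF\equiv0$. If such a solution has $z_u=z_s=0$, it tends to
$z_c$. Then $z_c$ has zero $\cF$-component, so $z_c=0$. Hence $(z_u,z_s)$
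are coordinates on $\cE(\zeta)$ for small $\zeta$, and $z_c$ is a linear
function of them, analytic in $\zeta$.

Let $W^*(\cdot,0)\in\cE(0)$ be the solution corresponding to
$U=-\bar U'/[\rho]$. It decays at $+\infty$, so its coordinate $z$ lies in
$E^s$. Extend it analytically to $W^*(\cdot,\zeta)\in\cE(\zeta)$ with
$z_u=0$, and let $z^*(\zeta)$ be its component $z_c$. Then $z^*(0)=0$.

Let $W_1$ be the derivative of $W^*$ at $\zeta=0$ in the direction
$(\lambda,k)$. It tends to $0$ at $-\infty$. By \eqref{conj}, it tends at
$+\infty$ to the corresponding derivative of $z^*$. By \eqref{flux}, its
$\cF$-component has $x$-derivative
$(\lambda\bar\cU+ik\bar F^2)'/[\rho]$, where $\bar F^2$ is the total
transverse flux of the profile. Integration gives \eqref{RH}.

Choose $\theta$, and then $\delta_0$, so that
\[
|T(L)-I|+\big|e^{-L\bA_+}|_{E^u}\big|+\big|e^{L\bA_+}|_{E^s}\big|
\le Ce^{-3\theta L},\qquad \big|e^{L\bA_+}|_{E^c}\big|\le Ce^{\theta L}.
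\]
The $Z$-components of $E^u$ form a hyperplane in $\CC^r$. Let $b(\zeta)$ be
the linear form in $Z$ that vanishes on it and has coefficient $1$ in front
of $a$. By \eqref{saddle}, $b(0)$ is as stated.

For $y\in E^u$, the element of $\cE(\zeta)$ with $z_s=0$ and
$z_u=e^{-L\bA_+}y$ satisfies $W(L)=y+O(e^{-2\theta L})|y|$. The values
$Z(L)$ of these elements therefore form the kernel of a form
$b_L=b+O(e^{-2\theta L})$, normalized in the same way. The Evans function
vanishes exactly when $D_L:=b_LW^*(L)$ does. Since
$W^*(L)=e^{L\bA_+}z^*+O(e^{-2\theta L})$, we obtain \eqref{DL}.

Finally, at $\zeta=0$ the direction of $W^*(L)$ tends to the stable
direction of the profile equation, with $a>0$ and, in case (G1),
$\dot\vt<0$. The form $b(0)$ is positive on this direction.
\end{proof}

\begin{lemma}\label{limit}
The function $\Delta$ is entire, and $L\,D_L(\zeta/L)\to\Delta(\zeta)$
locally uniformly in $\CC^2$.
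\end{lemma}

\begin{proof}
By \eqref{slow}, \eqref{DL} and \eqref{RH}, the limit exists and is entire.
It is the value at $x=1$ of $B:=a-\omega\dot\vt/\vt_+$, for the solution of
the Euler equations linearized at $U_+$ whose flux at $x=0$ is the linear
part of \eqref{RH}. We compute it for generic $\zeta$.

Let $P$ be the pressure perturbation, and put $w=ik\phi$ and
$S=M^2P-\varrho$. In case (G2), $S=0$. In case (G1), $S$ is a multiple of
the entropy perturbation, and $\dot\vt/\vt_+=S+\Gamma M^2P$. Thus
$B=a-\chi P-\omega S$. With $\partial=d/dx$, the equations are
\begin{equation}\label{Euler}
\begin{gathered}
M^2(\lambda+\partial)P+a'=k^2\phi,\qquad (\lambda+\partial)a+P'=0,\\
(\lambda+\partial)\phi+P=0,\qquad (\lambda+\partial)S=0 .
\end{gathered}
\end{equation}

We have $[p]=X-1=X[\rho]$. The mass and momentum components of \eqref{RH}
give, at $x=0$,
\[
a+M^2P-S=\lambda,\qquad a+P=-\lambda,\qquad \phi=X.
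\]
In case (G1), the total enthalpy $H=E+p/\rho$ has no jump, so
$[\rho E]=(H-X)[\rho]$. The energy component of \eqref{RH} then says that
the perturbation of $H$, which is $S/(\Gamma M^2)+P+a$, equals $-\lambda X$.
In both cases we find
\[
S(0)=-\lambda\Gamma\Theta,\qquad P(0)=-2q\lambda,\qquad a(0)=(2q-1)\lambda .
\]

We split the solution into three parts. The \emph{entropy wave} contributes
$-\omega S=\lambda\chi(X-1)e^{-\lambda x}$ to $B$.

The vorticity $ik(\phi'-a)$ is annihilated by $\lambda+\partial$, and
$\phi'-a=-\lambda(X-1)$ at $x=0$. It is carried by a \emph{shear wave}
proportional to $e^{-\lambda x}$, with $P=S=0$ and $a'=k^2\phi$. For this
wave $\phi'-a=(\lambda^2/k^2-1)a$, so it contributes
$\lambda Ye^{-\lambda x}$ to $B$.

The remaining \emph{acoustic part} is irrotational. Its contribution is
$B_a=a-\chi P-\lambda Ye^{-\lambda x}$, and it solves
$M^2(\lambda+\partial)^2B_a=B_a''-k^2B_a$, that is,
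$(\partial-s_0)^2B_a=s^2B_a$. From \eqref{Euler},
\[
m(\partial-s_0)a=k^2\phi-M^2\lambda P,\qquad
m(\partial-s_0)P=-k^2\phi-\lambda a .
\]
Since $\lambda+s_0=\lambda/m$, we get $B_a(0)=\lambda f$ and
$(\partial-s_0)B_a(0)=\lambda^2g/m$. Adding the three contributions at
$x=1$ gives \eqref{Delta}.
\end{proof}

\section{Spectral instability and stability}

\subsection{Properties of the reduced determinant}

\begin{lemma}\label{signs}
The functions $f$ and $g$ are positive on $[0,v_*]$ and have no common zero
in $(v_*,\infty)$. Moreover,
\begin{equation}\label{origin}
c_0:=\partial_\lambda\Delta(0,0)=f(0)+h(0)>0,\qquad
\Delta(0,k)=\frac{(1+\chi)X}{\sqrt m}\,k\sinh\frac{k}{\sqrt m}.
\end{equation}
\end{lemma}

\begin{proof}
Since $M^2=1/(\gamma p_+)$, we have $\Theta=(1-p_-/p_+)/\gamma$. Hence
$\Upsilon:=1-(1+\Gamma)\Theta>0$; this is Majda's stability condition
\cite{Ma}. In particular $q>0$. Both $f$ and $g$ decrease in $v\ge0$. At
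$v_*$ we have $Y=\Theta$ and
\[
mf=\Upsilon+M^2(1+\Theta)+2mq\chi>0,\qquad mg=(M^2+\chi)\Upsilon>0 .
\]
If $f=0$ at some $v>v_*$, then $Y\ge2q-1$. Since $Xv=Y+v(1+Y)$, it follows
that $g\le2q(M^2-v)<0$. Formula \eqref{origin} is read off from
\eqref{Delta}.
\end{proof}

For $\lambda=imt$ with $t$ real and nonzero, we have $v\ge0$ and
$s^2=t^2(mv-M^2)$. The equation $\Delta=0$ becomes
\begin{equation}\label{neutral}
f\cosh s=-h\cos t,\qquad g\,\frac{\sinh s}{s}=h\,\frac{\sin t}{t}.
\end{equation}
We call such a frequency \emph{hyperbolic}, \emph{glancing} or
\emph{elliptic} according as $v<v_*$, $v=v_*$ or $v>v_*$. Frequencies with
$\lambda=0$, $k\ne0$ count as elliptic. Near hyperbolic frequencies we take
$s=\sigma\lambda/m$ and write
\begin{equation}\label{three}
\Delta=\lambda e^{s_0+s}\big(A_++A_-e^{-2s}+he^{-s-\lambda/m}\big),\qquad
A_\pm=\tfrac12\Big(f\pm\frac g\sigma\Big).
\end{equation}
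For $0\le v<v_*$, Lemma~\ref{signs} gives
\begin{equation}\label{min}
A_+-|A_-|=\min\{f,\,g/\sigma\}.
\end{equation}

\subsection{Proof of the instability criterion}

\begin{proof}[Proof of Theorem \ref{criterion}(i)]
By \eqref{origin}, $\Delta(\cdot,k_0)$ does not vanish identically. The
first assertion follows from Lemma~\ref{limit} and Hurwitz's theorem.

Suppose $\cG>1$. By \eqref{min} and continuity, there is a
$v_0\in(0,v_*)$ at which $A_+<|A_-|+h$ and $\sigma$ is irrational. Below,
$A_\pm$, $h$ and $\sigma$ are evaluated at $v_0$. Put $k=mt\sqrt{v_0}$ and
$\lambda=m(it+y)$, with $y$ in a compact subset of $\CC$, and let
$t\to+\infty$. Then $v\to v_0$ and $s=i\sigma t+cy+o(1)$, where
$c=M^2/\sigma$. The bracket in \eqref{three} equals
\[
A_++A_-e^{-2i\sigma t}e^{-2cy}+he^{-i(1+\sigma)t}e^{-(1+c)y}+o(1).
\]
The numbers $2\sigma$ and $1+\sigma$ are rationally independent. Along a
suitable sequence $t\to+\infty$, the bracket therefore converges to
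\[
A_+-|A_-|e^{-2cy}-he^{-(1+c)y}.
\]
This function is negative at $y=0$ and positive for large real $y$, so it
has a positive zero. By Hurwitz's theorem, $\Delta(\cdot,k)$ has a zero with
$\Re\lambda>0$ for all large $t$ in the sequence.
\end{proof}

\subsection{Proof of the stability criterion}

\begin{proof}[Proof of Theorem \ref{criterion}(ii)]
It suffices to exclude, for large $L$, zeros of the Evans function in
$i\RR\times\RR$. Indeed, by Lemma~\ref{high} and the argument principle, the
number of zeros with $\Re\lambda>0$ is then independent of $k$, and it
vanishes for large $k$.

Suppose that such zeros $\zeta$ exist along a sequence $L\to\infty$. They
are bounded by Lemma~\ref{high}. After passing to a subsequence, one of
three cases occurs.

\medskip\noindent\emph{Case 1: $\zeta\to\zeta_*\ne0$.}
Use \eqref{conj} near $\zeta_*$. By (S) and Lemma~\ref{split}, the space
$\cE(\zeta)$ is, in the coordinate $z$, a graph over the unstable subspace
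of $\bA_+(\zeta)$. So the space of values $W(L)$ converges to the unstable
subspace of $\bA_+(\zeta_*)$, which must then contain a nonzero vector with
$Z=0$. This gives a decaying solution on $x<0$ of the equations linearized
at the constant state $U_+$, with $Z(0)=0$. The energy identity gives
$Z\equiv0$ and $\varrho(0)=0$. The mass equation then gives
$\varrho\equiv0$, a contradiction.

\medskip\noindent\emph{Case 2: $L\zeta$ converges.}
By Lemma~\ref{limit}, the limit is a zero of $\Delta$, and hence it is the
origin. Since $c_0\ne0$, the zeros of $D_L(\cdot/L)$ in a fixed complex
neighborhood of the origin form an analytic graph $\lambda=\lambda_L(k)$.
These graphs converge to the one for $\Delta$, which by \eqref{origin} is
$\lambda=-c_1k^2+O(k^4)$ with $c_1>0$.

The reflection $x_2\mapsto-x_2$ shows that $\lambda_L$ is even. Therefore
\[
\Re\lambda_L(k)\le\Re\lambda_L(0)-\tfrac12c_1k^2
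\]
for small real $k$, uniformly for large $L$. Also
$\lambda_L(0)=-LD_L(0)/(c_0+o(1))$, which has negative real part by
Proposition~\ref{low}. This is a contradiction.

\medskip\noindent\emph{Case 3: $\delta:=|\zeta|\to0$ and
$N:=\delta L\to\infty$.}
Write $\zeta=\delta\hat\zeta$ with $\hat\zeta=(\hat\lambda,\hat k)$. We may
assume that $\hat\zeta$ converges, with $\hat\lambda\to i\tau$. By complex
conjugation we may take $\tau\ge0$. Below, $f,g,h,\sigma$ refer to the
limiting direction.

On $E^c$, the matrix $\delta^{-1}\bA_+$ and the vector $\delta^{-1}z^*$ are
smooth functions of $(\hat\zeta,\delta)$. At $\delta=0$ they are the Euler
matrix and the initial vector in the proof of Lemma~\ref{limit}. The
convected eigenvalue $-\hat\lambda$ differs from the acoustic eigenvalues
$s_0\pm s$, because
\begin{equation}\label{sep}
(\hat\lambda+s_0)^2-s^2=(\hat\lambda^2-\hat k^2)/m\ne0 .
\end{equation}

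We claim that the splitting into shear, entropy and acoustic parts continues
smoothly to small $\delta>0$. About a constant state, the vorticity
$\Omega=w'-ika$ solves $\lambda\Omega+\Omega'=\mu(\Omega''-k^2\Omega)$. For
solutions in $E^c$ it is thus a multiple of $e^{\varkappa x}$, where
$\varkappa=-\lambda+O(\delta^2)$. Hence the kernel of the smooth linear form
$\delta^{-1}\Omega$ is invariant. The shear wave with velocity
$\delta^{-1}(k,i\varkappa)e^{\varkappa x}$ is an exact solution, and it is
transverse to this kernel, uniformly as $\delta\to0$, by \eqref{sep}. Inside
the kernel, the entropy eigenvalue (present only in case (G1)) is separated
from the acoustic pair, again by \eqref{sep}. This proves the claim.

The shear and entropy eigenvalues have negative real part when
$\Re\hat\lambda>0$ and $\delta=0$. By Lemma~\ref{split} and continuity, the
same is true for $\Re\hat\lambda\ge0$ and small $\delta>0$. By the count in
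that lemma, the acoustic pair then has one member on each side of the
imaginary axis. We write this pair of eigenvalues of $\delta^{-1}\bA_+$ as
$\tilde s_0\pm\tilde s$, with
\begin{equation}\label{sides}
\Re\tilde s>|\Re\tilde s_0| .
\end{equation}
Here $\tilde s_0$ and $\tilde s^2$ are smooth, and they reduce to $s_0$ and
$s^2$ at $\delta=0$.

Exponentiating the acoustic block in \eqref{DL}, we obtain
\begin{equation}\label{exact}
\delta^{-1}D_L=I+J,\qquad
I=e^{N(\tilde s_0+\tilde s)}\big(B_++B_-e^{-2N\tilde s}\big),\qquad
B_\pm=\tfrac12\Big(\tilde f\pm\frac{\tilde g}{\tilde s}\Big).
\end{equation}
Here $\tilde f\to i\tau f$ and $\tilde g\to-\tau^2g/m$; the last limit is
to be read as $(1+\chi)X/m$ if $\tau=0$. The term $J$ contains the shear and
entropy waves and the error $O(\delta^{-1}e^{-\theta L})=o(1)$. The
coefficients of these waves tend to $i\tau Y$ and $i\tau\chi(X-1)$, and
their exponential factors have modulus at most $1$. Thus
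$|J|\le\tau h+o(1)$. We reach a contradiction by showing that
$\liminf|I|>\tau h$.

\smallskip
\emph{Elliptic direction.} Here $\tilde s$ has a positive limit and
$\Re\tilde s_0\to0$. By Lemma~\ref{signs}, the limit of $B_+$ is nonzero.
Hence $|I|\to\infty$.

\smallskip
\emph{Hyperbolic direction.} The acoustic eigenvalues are simple. At
$\delta=0$, the eigenvalue $s_0+\sigma\hat\lambda/m$ has derivative
$M^2(1+1/\sigma)/m>0$ with respect to $\hat\lambda$. It therefore lies in
the right half-plane for small $\Re\hat\lambda>0$, and by continuity it
corresponds to $\tilde s_0+\tilde s$. So $\tilde s\to i\tau\sigma/m$ and
$B_\pm\to i\tau A_\pm$. By \eqref{sides}, \eqref{min} and $\cG<1$,
\[
\liminf|I|\ge\tau(A_+-|A_-|)>\tau h .
\]

\emph{Glancing direction.} Now $\tau>0$ and $\tilde s\to0$. We may assume
that $\tilde s/|\tilde s|\to e^{i\psi}$, with $|\psi|\le\pi/2$.

We first exclude $\psi=-\pi/2$. Suppose that $\Re(\tilde s^2)<0$. Keep
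$\delta$ fixed, and move $\hat\zeta$ along the circle $\Re\hat\lambda=0$ to
a fixed nearby hyperbolic direction. The derivative of $s^2$ along this path
is strictly negative, so $\Re(\tilde s^2)$ decreases if $\delta$ is small.
Thus $\Im\tilde s$ does not vanish on the path. By \eqref{sides},
$\tilde s$ is continuous along it. At the endpoint $\Im\tilde s>0$, by the
hyperbolic case. Hence $\Im\tilde s>0$ at the starting point too, and
$\psi\ne-\pi/2$.

Put $\Xi=\tilde g/(\tilde f\tilde s)$. Since $\tilde g/\tilde f\to i\tau
g/(mf)$ and $f,g>0$, we have $|\Xi|\to\infty$ and $\arg\Xi\to\pi/2-\psi$.
From \eqref{exact} and \eqref{sides},
\[
\frac{|I|}{|\tilde f|}\ge\frac{|\Xi+1|-|\Xi-1|}2
+\frac{|\Xi-1|}{2}\big(1-e^{-2N\Re\tilde s}\big).
\]
The first term tends to $\sin\psi$, and the second is nonnegative. If
$\psi=\pi/2$, this gives $\liminf|I|\ge\tau f>\tau h$. If $|\psi|<\pi/2$,
the second term is at least $c\min\{|\tilde s|^{-1},N\}$, which tends to
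infinity. This completes the proof.
\end{proof}

\subsection{Verification for ideal and isentropic gases}
In case (G1), the Rankine--Hugoniot relations are
\[
X=\frac{(\gamma+1)\Ma^2}{(\gamma-1)\Ma^2+2},\qquad
M^2=\frac{(\gamma-1)\Ma^2+2}{2\gamma\Ma^2-\gamma+1}.
\]
They give
\begin{equation}\label{ideal}
q=\frac{\Ma^2}{\Ma^2-1}>1,\qquad M^2=\frac q{q+X},\qquad \Gamma(X-1)<2 .
\end{equation}
Since $Y=\Theta$ at $v_*$, it follows that
\begin{equation}\label{glance}
(h-f)(v_*)=\frac{X-q(2q+1)}{q+X}+\chi\,(X-2q-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
In case (G1), condition \eqref{crit} says that $X>q(2q+1)$. Then
\eqref{glance} is positive for every $\chi\ge0$. So $\cG>1$, and
Theorem~\ref{criterion}(i) applies.

In case (G2), let $\Ma\to\infty$. Then $X\to\infty$,
$M^2=\Theta/(X-1)\to0$ and $q\to1$, while $\chi=0$. Fix $K>0$ and put
$k^2=K/X$. Locally uniformly for $\lambda\ne0$, we have $Y\to-K/\lambda^2$
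and $g,s,s_0\to0$. Hence
\[
\lambda\Delta(\lambda,k)\to\lambda^2+K(1-e^{-\lambda}).
\]
For $K=\pi^2/2$ the limit has the simple zero $\lambda=i\pi$. There
$d\lambda/dK=2/(K-2\pi i)$ has positive real part. For slightly larger $K$
the limit thus has a zero in $\Re\lambda>0$, and so does $\Delta(\cdot,k)$
for large $\Ma$. Again Theorem~\ref{criterion}(i) applies.

It remains to treat $k=0$, that is, $v=0$ and $\sigma=M$. We claim that
\begin{equation}\label{oneD}
h(0)<\min\{f(0),\,g(0)/M\}.
\end{equation}
In case (G2), $h(0)=0$. In case (G1), \eqref{crit} and \eqref{ideal} give
$\gamma<2$ and $M^2<1/4$, so that $\vt_+>2$. If $\varkappa>0$ is the
unstable eigenvalue of \eqref{saddle}, then
$\omega=\vt_+/(\nu\varkappa+\vt_+-1)<2$. Therefore
\[
h(0)=\omega M^2\Gamma(X-1)<4M^2<\min\{1,2M\}.
\]
Since $f(0)>1$ and $g(0)>2M^2$, this proves \eqref{oneD}.

By \eqref{three}, \eqref{min} and \eqref{oneD}, the only zero of
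$\Delta(\cdot,0)$ in $\Re\lambda\ge0$ is $\lambda=0$. Now repeat the three
cases in the proof of Theorem~\ref{criterion}(ii) for a sequence of zeros
$(\lambda,0)$ with $\Re\lambda\ge0$. Cases 1 and 2 are unchanged. In Case 3,
\eqref{sep} still holds, the acoustic eigenvalues are simple, and
$\tilde s-M\hat\lambda/m\to0$. As in the hyperbolic case,
$\liminf|I|\ge\min\{f(0),g(0)/M\}$, while $\limsup|J|\le h(0)$. By
\eqref{oneD}, $I+J\ne0$ for large $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
The hypotheses give $X\le3$ and $q\ge5/4$. We check the two conditions on
$\cG$ and $\Delta$ in Theorem~\ref{criterion}(ii).

\emph{The gain.} The function $h-f$ increases in $v$, and \eqref{glance} is
negative. So $h<f$ on $[0,v_*]$. On this interval
\[
Xv=q-(q+X)\sigma^2,\qquad
\frac{(1-\sigma)Y}{X-1}=\frac{M^2-\sigma^2}{1+\sigma}
\ge M^2(1-\sigma)-\sigma^2 .
\]
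Substituting in \eqref{fgh}, we get
\begin{align*}
g-\sigma h\ge{}&\big\{(q+1)\sigma^2-(X-1)M^2\sigma+(q-1)M^2\big\}\\
&+\chi\big\{(q+X)\sigma^2-(X-1)\sigma+q-1\big\}.
\end{align*}
Both quadratics have negative discriminant, because
$(X-1)^2\le X+1<4(q-1)(q+X)$ and $M^2=q/(q+X)$. Hence $\cG<1$.

\emph{Neutral zeros.} There are none with $\lambda=0$, $k\ne0$, by
\eqref{origin}. There are no hyperbolic ones, by \eqref{three} and
$\cG<1$. Suppose that \eqref{neutral} holds with $v\ge v_*$. Then $s$ is
real. Since $\sin t/t\ge-1/4$, we get $f\le h$ and $g\ge-h/4$.

The inequality $f\le h$, together with $2q+1>X$, gives
$Y\ge q-\frac12\ge\frac34$. Hence $v\ge3/5$. The two inequalities together
give
\[
0\ge f-g-\tfrac54h=\Big\{\frac{2qX}{q+X}-1+Xv-\tfrac{13}4Y\Big\}
+\chi\Big\{1+Xv-\tfrac54(X-1)\Big\}.
\]
The second brace is at least $\frac94-\frac{13}{20}X>0$. For fixed $v$, the
first brace is increasing in $q$ and concave in $X$. It is positive at
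$X=1$. At $X=3$ and $q=5/4$ it exceeds
\[
\frac{3v^2-\frac{11}4v+\frac34}{1+v}>0 .
\]
So the first brace is positive too, a contradiction.
\end{proof}

\section{Nonlinear instability}

Fix $L$ and $d\ge2$. In the variables $(\rho,u,\vt)$, the perturbation
solves
\begin{equation}\label{pert}
U_t=\cL U+\mathcal N(U),\qquad Z|_{x=L}=0,
\end{equation}
where $\|\mathcal N(U)\|_{L^2}\le C\|U\|_{H^l}^2$ for small $U$.

\subsection{Auxiliary estimates}
We use the local existence and continuation theory for compatible $H^l$
data, as in \cite[Section 4.2]{NZ}. We also use the damping estimate
\cite[Proposition 4.1]{NZ} with unperturbed boundary data. It states that,
as long as $U$ stays small in $W^{2,\infty}$,
\begin{equation}\label{damp}
\|U(t)\|_{H^l}^2\le Ce^{-\theta t}\|U(0)\|_{H^l}^2
+C\int_0^te^{-\theta(t-t')}\|U(t')\|_{L^2}^2\,dt'
\end{equation}
for some $\theta>0$. Although (D) is a standing hypothesis in that paper,
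the proof of \eqref{damp} is an energy estimate that does not use it.

Let $\Lambda$ be the supremum of $\Re\lambda$ over all eigenvalues of all
the operators $\cL_\xi$. By assumption and Lemma~\ref{high},
$0<\Lambda<\infty$.

\begin{lemma}\label{semigroup}
The operator $\cL$ generates a semigroup on $L^2$, and
$\|e^{t\cL}\|\le Ce^{5\Lambda t/4}$.
\end{lemma}

\begin{proof}
Let $\Re\lambda\ge5\Lambda/4$. The eigenvalue system has an exponential
dichotomy on $(-\infty,L]$, and $U\mapsto Z(L)$ is bijective on its decaying
solutions. By variation of constants, $\lambda-\cL_\xi$ is invertible on
$L^2$, with inverse locally bounded in $(\lambda,\xi)$.

Apply Lemma~\ref{energy} with $\beta=C_*e^{-\theta_0|x|}$, so that the
weight is bounded above and below. Then \eqref{en1} and \eqref{en2} give
\[
\|U\|^2\le C\|Z\|^2+C\|F\|^2
\le\frac{C\|U\|^2}{|\lambda|+|\xi|^2}+C\|F\|^2 .
\]
So the inverse is bounded uniformly in $\xi$ and in
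$\Re\lambda\ge5\Lambda/4$. By Plancherel's theorem, the same is true of
$(\lambda-\cL)^{-1}$.

The proof of \eqref{en1} also shows that $\cL-C$ is dissipative in an
equivalent Hilbert norm, so $\cL$ generates a semigroup. On a Hilbert space,
a uniform resolvent bound on a half-plane $\Re\lambda\ge c$ implies
$\|e^{t\cL}\|\le Ce^{ct}$, by the Gearhart--Pr\"uss theorem \cite{P}.
\end{proof}

\begin{lemma}\label{packet}
There is a real solution $V(t)=e^{t\cL}V(0)$, smooth and rapidly decreasing
in space with all derivatives, whose norm $n(t)=\|V(t)\|_{L^2}$ satisfies
\begin{equation}\label{growth}
n(0)=1,\qquad n(t')\le e^{-3\Lambda(t-t')/4}n(t)\quad(0\le t'\le t).
\end{equation}
\end{lemma}

\begin{proof}
Among the zeros of the Evans function with $\Re\lambda>3\Lambda/4$ and $\xi$
real, choose one of least multiplicity in $\lambda$. It cannot split when
$\xi$ varies slightly, so it continues as a smooth branch $\lambda(\xi)$. On
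a smaller open set, the map $U\mapsto Z(L)$ has constant rank along this
branch. Hence there is a ball $\mathcal O$, disjoint from $-\mathcal O$, and
a family of eigenfunctions $U_\xi$, smooth in $\xi\in\mathcal O$ and
exponentially decaying in $x$. For a nonzero
$\varphi\in C_0^\infty(\mathcal O)$, set
\[
V=\Re\int\varphi(\xi)\,e^{\lambda(\xi)t+i\xi\cdot\tilde x}\,U_\xi(x)\,d\xi .
\]
Then $n(t)^2$ is a constant multiple of
$\int|\varphi|^2e^{2t\Re\lambda(\xi)}\|U_\xi\|^2d\xi$. After normalization
this gives \eqref{growth}.
\end{proof}

\subsection{Proof of nonlinear instability}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
We first construct compatible data. The compatibility conditions require
that $\partial_t^jZ$, computed from \eqref{pert} at $t=0$, vanish on the
wall; we impose them for $0\le j\le l$. The $j$-th condition has the form
\[
\mathcal B^j\partial_x^{2j}Z+(\text{terms with fewer normal derivatives})=0,
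\]
where $\mathcal B=\rho^{-1}\operatorname{diag}(\nu,\mu,\dots,\mu,\kappa/c_v)$
is invertible. Start from $\eps V(0)$ and solve these conditions
successively for the traces of $\partial_x^{2j}Z$, leaving the other traces
unchanged. Since $V$ satisfies the linearized conditions, each trace changes
by $O(\eps^2)$ in the Schwartz class. Extending the changes by a cut-off
Taylor polynomial in $x-L$ gives compatible data
\[
U(0)=\eps V(0)+O(\eps^2)\quad\text{in }L^1\cap H^l .
\]

Let $\eps_0$ be small, and define $T$ by $\eps n(T)=2\eps_0$. By
\eqref{growth}, $T\le C|\log\eps|$. Consider the maximal interval in
$[0,T]$, starting at $0$, on which the solution exists, is small enough in
$H^l$ for \eqref{damp}, and satisfies $\|U(t)\|_{L^2}\le2\eps n(t)$. Since
$n$ is increasing, \eqref{damp} gives on this interval
\[
\|U(t)\|_{H^l}\le C\eps n(t)\le2C\eps_0 .
\]
By Duhamel's formula, Lemma~\ref{semigroup} and \eqref{growth},
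\[
\|U(t)-\eps V(t)\|_{L^2}\le C\eps^2e^{5\Lambda t/4}
+C\eps^2\int_0^te^{5\Lambda(t-t')/4}n(t')^2\,dt'\le C\big(\eps n(t)\big)^2 .
\]
The constants do not depend on $\eps$ or $\eps_0$. If $\eps_0$ is small, the
last bound is at most $\eps n(t)/2$, and both conditions defining the
interval are strictly improved. The interval is therefore all of $[0,T]$,
and $\|U(T)\|_{L^2}\ge\eps n(T)/2=\eps_0$.
\end{proof}

\end{document}
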